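\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}

\title{$K$-theory of the $C^{*}$-algebras of Ore semigroups:\\ arbitrary isometries and toric duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a closed Ore semigroup with dense interior in a locally compact group with the Haagerup property. We compute the $K$-theory of the $C^{*}$-algebra which is universal for all isometric representations of $P$, with no condition on the range projections. It is the $K$-theory of the $C^{*}$-algebra of the unit group of $P$ if that group is open, and it is zero otherwise. We also show that the Wiener-Hopf algebra of every finitely generated cancellative commutative monoid is $KK$-dual to the associated affine toric variety. This determines its $K$-groups and index maps, and extends to all ranks a computation of Cuntz in rank two.
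\end{abstract}

\noindent {\bf AMS Classification No. :} Primary 46L80; Secondary 46L55, 47B35, 19K35, 14M25.

\section{Introduction}

Two computations with isometries are basic to operator $K$-theory. The Toeplitz algebra of $\bbn$ has the $K$-theory of $\bbc$, and the Wiener-Hopf algebra of $[0,\infty)$ has zero $K$-theory. With coefficients, they give the Pimsner-Voiculescu sequence \cite{PV} and Connes' Thom isomorphism \cite{Rieffel}. For other semigroups there are several algebras to consider. The largest is universal for all isometric representations. Murphy showed that it is not nuclear even for $\bbn^{2}$ \cite{Murphy96}, and later work has mostly required the range projections to commute. Under that requirement Sundar found a groupoid model for every topological Ore semigroup \cite{Sundar}. At the other end is the Wiener-Hopf algebra, generated by the regular representation \cite{MR}, \cite{RS}. Its $K$-theory vanishes for polyhedral cones \cite{Alldridge} and symmetric cones \cite{Sundar2}, and its index maps were computed for a large class of cones in \cite{AJ}. For discrete semigroups there is the formula of Cuntz, Echterhoff and Li \cite{CEL15}, \cite{CEL13}, extended by Li \cite{Li}. It needs an independence condition, which usually fails for finitely generated subsemigroups of $\bbz^{d}$. Cuntz computed the $K$-groups of these by hand for $d=2$ \cite{Cuntz}. We know of no general formula for $d \geq 3$, and of none for Murphy's algebras. This paper gives both.

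Let $G$ be a second countable locally compact group. Let $P \subset G$ be a closed submonoid with dense interior such that $PP^{-1}=G$, and put $H:=P \cap P^{-1}$. For a separable $G$-$C^{*}$-algebra $A$, let $A \rtimes P$ be the $C^{*}$-algebra which is universal for all covariant isometric representations (Definition \ref{universal}). Put $C^{*}(P):=\bbc \rtimes P$.

\medskip
\noindent\textbf{Theorem A.} \textit{Suppose that $G$ has the Haagerup property, for instance that $G$ is amenable. Then}
\[
K_{*}(A \rtimes P) \cong \begin{cases} K_{*}(A \rtimes H) & \textit{if $H$ is open in $G$,}\\ 0 & \textit{otherwise.}\end{cases}
\]

Thus the two classical computations hold for all these semigroups, and the range projections need not commute. For example, the universal $C^{*}$-algebra of $d$ commuting isometries has the $K$-theory of $\bbc$. When $H$ is not open, the groupoid algebra of \cite{Sundar} has zero $K$-theory too. Example \ref{Kazhdan} shows that some hypothesis on $G$ is needed.

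Now let $S$ be a finitely generated cancellative commutative monoid, and let $\clw(S) \subset B(\ell^{2}(S))$ be its Wiener-Hopf algebra, often written $C^{*}_{\lambda}(S)$. Let $X$ be the space of monoid homomorphisms from $S$ to $(\bbc,\cdot)$, that is, the affine toric variety $\mathrm{Spec}\,\bbc[S]$ with its classical topology. We write $K^{lf}_{*}(X):=KK_{*}(C_{0}(X),\bbc)$ for locally finite $K$-homology.

\medskip
\noindent\textbf{Theorem B.} \textit{The algebras $\clw(S)$ and $C_{0}(X)$ are dual in $KK$-theory. In particular}
\[
K_{*}(\clw(S)) \cong K^{lf}_{*}(X).
\]
\textit{Up to sign, the duality turns the index maps of the composition series of $\clw(S)$ into the boundary maps of the orbit stratification of $X$.}
\medskip

Here $S$ may have units and torsion, and $X$ need not be normal. Unlike in the case of polyhedral cones, the answer depends on more than the face lattice. Torsion occurs, and $K_{1}$ can be non-zero from rank three on.

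In Section 3 we show that $C^{*}(P)$ is a full corner in the crossed product by $G$ of an algebra generated by a monotone family of projections. Section 4 treats finite monotone families of non-commuting projections. Theorem A follows in Section 5, where we pass from compact subgroups to $G$ by the method of \cite{CEL15} and \cite{CEL13}. In Section 6 we describe a composition series of $\clw(S)$. In Section 7 we quantise the functions on $X$ so that they asymptotically commute with $\clw(S)$. Section 8 contains the proof of Theorem B and examples. Sections 6--8 do not depend on Sections 3--5.

\section{Preliminaries}

Until the end of Section 5, $G$, $P$ and $H$ are as above, $e$ is the identity of $G$ and $dg$ is a left Haar measure. Crossed products are full, and tensor products of $C^{*}$-algebras are maximal. Write $g \leq h$ if $g^{-1}h \in P$. This preorder is left invariant, and it is directed because $PP^{-1}=G$. We have $Int(P)P \subset Int(P)$. So if $H$ meets $Int(P)$, then $e \in Int(P)$ and $H$ is open.

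The next theorem combines the going-down principle (\cite{CEO}, see also \cite{MN}) with the Baum-Connes theorem of Higson and Kasparov \cite{HK}.

\begin{thm}
\label{going down}
Let $G$ have the Haagerup property and let $B_{1} \to B_{2}$ be an equivariant $*$-homomorphism of separable $G$-$C^{*}$-algebras. If $K_{*}(B_{1} \rtimes K) \to K_{*}(B_{2} \rtimes K)$ is bijective for every compact subgroup $K$, then $K_{*}(B_{1} \rtimes G) \to K_{*}(B_{2} \rtimes G)$ is bijective.
\end{thm}

For $KK$-theory and $E$-theory we refer to \cite{Blackadar}. Let $\clk$ be the algebra of compact operators on a separable Hilbert space, and put
\[
\mathfrak{A}:=C_{b}([1,\infty),\clk)/C_{0}([1,\infty),\clk).
\]
A \emph{pairing} of separable nuclear $C^{*}$-algebras $A$ and $B$ is a $*$-homomorphism $\psi:A \otimes B \to \mathfrak{A}$. It is an asymptotic morphism \cite{CH}, so it has a class $[\psi] \in E(A \otimes B,\bbc)=KK(A \otimes B,\bbc)$. We call $\psi$ \emph{perfect}, and say that $A$ and $B$ are dual, if the product with $[\psi]$ gives a bijection
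\begin{equation}
\label{slant}
KK_{*}(C_{1},C_{2} \otimes A) \to KK_{*}(C_{1} \otimes B,C_{2})
\end{equation}
for all separable nuclear $C_{1}$ and $C_{2}$.

\section{Isometric representations and filtrations}

As in \cite{Sundar}, an isometric representation of $P$ is a strongly continuous family of isometries $(V_{a})_{a \in P}$ with $V_{a}V_{b}=V_{ba}$. (The adjoints are then strongly continuous, by the dilation below.) Fix a separable $C^{*}$-algebra $A$ with an action $\alpha$ of $G$. A \emph{covariant pair} $(\rho,V)$ consists of a non-degenerate representation of $A$ and an isometric representation of $P$ on a separable Hilbert space $\clh$, such that $\rho(x)V_{a}=V_{a}\rho(\alpha_{a}(x))$. For $g=ab^{-1}$ with $a,b \in P$, the operator $W_{g}:=V_{b}^{*}V_{a}$ depends only on $g$. It is weakly continuous in $g$, since $(a,b) \mapsto ab^{-1}$ is an open map of $Int(P) \times Int(P)$ onto $G$.

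\begin{dfn}
\label{universal}
The algebra $A \rtimes P$ is the $C^{*}$-algebra generated by the operators $\int \rho(f(g))W_{g^{-1}}dg$, $f \in C_{c}(G,A)$, where $(\rho,V)$ is the direct sum of representatives of all covariant pairs.
\end{dfn}

For discrete $P$ this is the crossed product of \cite{Murphy94}, up to the order of multiplication.

By a \emph{triple} $(\pi,u,p)$ we mean a non-degenerate covariant representation $(\pi,u)$ of $(A,G)$ on a separable Hilbert space, together with a projection $p \in \pi(A)'$, such that the projections $p_{g}:=u_{g}pu_{g}^{*}$ increase with $g$ and have supremum $1$. Restricting $\pi(x)$ and $u_{a}^{*}$ to the range of $p$ gives a covariant pair with $W_{g^{-1}}=pu_{g}p$. Every covariant pair arises in this way. Indeed, let $u$ be the minimal unitary dilation \cite{Laca}, so that $u_{a}^{*}$ extends $V_{a}$ and $\bigcup_{a \in P} u_{a}\clh$ is dense. It is continuous because $W$ is weakly continuous. One then defines $\pi(x)u_{a}\xi:=u_{a}\rho(\alpha_{a}^{-1}(x))\xi$ for $\xi \in \clh$.

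\begin{dfn}
A filtration is a weakly measurable family $(E_{g})_{g \in G}$ of projections on a separable Hilbert space such that $E_{g} \leq E_{h}$ whenever $g \leq h$. Put $E(f):=\int f(g)E_{g}dg$ for $f \in L^{1}(G)$. We denote by $D$ the $C^{*}$-algebra generated by the operators $E(f)$ in the direct sum of representatives of all filtrations.
\end{dfn}

Since $\|E(f)\| \leq \|f\|_{1}$, the algebra $D$ is separable, and left translation of $f$ defines a continuous action of $G$ on $D$.

\begin{ppsn}
\label{corner}
The algebra $A \rtimes P$ is a full corner of $B:=(D \otimes A) \rtimes G$.
\end{ppsn}
\textit{Proof.} Suppose that $C \subset Int(P)^{-1}$ is compact and $a \in P$. Then $C^{-1}a \subset Int(P)$, so $c \leq ag$ for all $c \in C$ and all $g$ in a neighbourhood of $e$. We can therefore choose probability densities $k_{n} \in C_{c}(G)$ whose supports lie in $Int(P)^{-1}$, shrink to $e$, and satisfy $g \leq h$ for $g \in supp(k_{n})$ and $h \in supp(k_{n+1})$. Then $E(k_{n})E(k_{n+1})=E(k_{n})$.

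A triple gives a non-degenerate representation of $B$, through the filtration $(p_{g})$. Conversely, take a non-degenerate representation of $B$ on a separable Hilbert space, and write $\pi$, $u$ and $E(f)$ for the associated operators. The positive contractions $E(k_{n})$ increase strongly to a projection $p \in \pi(A)'$. For $a \in P$ and fixed $n$, we have $E(k_{n})u_{a}E(k_{m})u_{a}^{*}=E(k_{n})$ for large $m$. Hence $p \leq p_{a}$. Moreover
\[
\int f(g)p_{g}dg=\lim_{n}E(f*k_{n})=E(f),
\]
and non-degeneracy gives $\sup_{g} p_{g}=1$. So the representation comes from a triple. Consequently $B$ acts faithfully in the direct sum $(\pi,u,p)$ of all triples, and we work there from now on.

Let $R$ be the image of $A \rtimes G$. It consists of multipliers of $B$ and acts non-degenerately on $B$, and $DR$ spans a dense subspace of $B$. Put $y_{n}:=p-E(k_{n})$, so that $0 \leq y_{n} \leq 1$. For $f \in C_{c}(G)$, the Cauchy-Schwarz inequality gives
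\[
u(f)y_{n}^{2}u(f)^{*} \leq \|f\|_{1}\int |f(g)|u_{g}y_{n}u_{g}^{*}dg=\|f\|_{1}\,E(|f|-|f|*k_{n}).
\]
The right side tends to $0$ in norm. Hence $rE(k_{n}) \to rp$ in norm for every $r \in R$. It follows that $Rp \subset B$, and that $p$ is a multiplier of $B$.

Let $B'$ be the closed span of the products $r_{0}pr_{1}p \cdots pr_{n}$ with $n \geq 1$ and $r_{i} \in R$. It is a $C^{*}$-subalgebra of $B$, stable under multiplication by each $u_{g}$. Multiplying $pr \in B$ on the left by an approximate unit of $R$ shows that $pR \subset B'$. Therefore
\[
E(f)r=\int f(g)\,u_{g}p(u_{g}^{*}r)\,dg \in B',
\]
the function $g \mapsto u_{g}p(u_{g}^{*}r)$ being norm continuous. This also gives $E(f)B' \subset B'$. Hence $DR \subset B'$ and $B'=B$. Thus $p$ is full and $pBp$ is generated by $pRp$, which means that $pBp=A \rtimes P$. \hfill $\Box$

\section{Projections indexed by a finite ordered set}

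For a countable partially ordered set $\Lambda$, let $D(\Lambda)$ be the universal $C^{*}$-algebra generated by projections $E_{x}$, $x \in \Lambda$, subject only to $E_{x} \leq E_{y}$ for $x \leq y$. Following \cite{CEL15}, consider the $*$-homomorphism
\[
\iota:c_{0}(\Lambda) \to D(\Lambda) \otimes \clk(\ell^{2}(\Lambda)), \qquad \iota(\delta_{x})=E_{x} \otimes e_{xx},
\]
where $e_{xx}$ is a matrix unit. In this section $\Lambda$ is finite, and a second countable compact group $K$ acts continuously on it by order automorphisms. The algebra $D(\Lambda)$ is in general not nuclear. We compute its $K$-theory by resolving its representations, as in the resolution theorem of algebraic $K$-theory.

Let $B$ be a separable $K$-$C^{*}$-algebra. A \emph{filtered module} over $B$ is a countably generated equivariant Hilbert $B$-module $\cle$ with an equivariant $*$-homomorphism $D(\Lambda) \to \clk(\cle)$. It is determined by the submodules $\cle_{x}:=E_{x}\cle$. With the zero operator it defines a class $[\cle] \in KK^{K}(D(\Lambda),B)$.

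\begin{lmma}
\label{additivity}
Let $\cle$ and $\clf$ be filtered modules, and let $\varepsilon:\clf \to \cle$ be an equivariant adjointable map with $\varepsilon(\clf_{x})=\cle_{x}$ for all $x$. Then the submodules $\cln_{x}:=\clf_{x} \cap \ker \varepsilon$ of $\clf$ define a filtered module $\cln$, and $[\clf]=[\cln]+[\cle]$.
\end{lmma}
\textit{Proof.} For $0 \leq \theta \leq \pi/2$, define
\[
T_{x}(\theta):\clf_{x} \oplus \cle_{x} \to \cle_{x}, \qquad (\xi,\eta) \mapsto (\cos\theta)\,\varepsilon\xi-(\sin\theta)\,\eta.
\]
The map $T=T_{x}(\theta)$ is adjointable and surjective, so $TT^{*}$ is invertible. Its kernel is the range of the projection $1-T^{*}(TT^{*})^{-1}T$, which is norm continuous in $\theta$. Extend this projection by zero to $\clf \oplus \cle$. It is compact, since it lies below $E_{x} \oplus E_{x}$. For fixed $\theta$ the kernels increase with $x$ and are permuted by $K$. So they form a homotopy of filtered modules. The kernel is $\cln_{x} \oplus \cle_{x}$ at $\theta=0$ and $\clf_{x} \oplus 0$ at $\theta=\pi/2$. \hfill $\Box$

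\begin{ppsn}
\label{finite}
For finite $\Lambda$, the class $[\iota] \in KK^{K}(C(\Lambda),D(\Lambda))$ is invertible.
\end{ppsn}
\textit{Proof.} Let $\kappa:D(\Lambda) \to C(\Lambda)$ send $E_{x}$ to the indicator function of $\{y:y \leq x\}$. We claim that the class of every filtered module $\cle$ over $B$ has the form $[\kappa] \otimes \beta$ with $\beta \in KK^{K}(C(\Lambda),B)$. We use induction on the size of the support $\{x:\cle_{x} \neq 0\}$. If the support is empty, the class is zero. Otherwise put
\[
\clf:=\bigoplus_{y \in \Lambda}\cle_{y}, \qquad \clf_{x}:=\bigoplus_{y \leq x}\cle_{y},
\]
and let $\varepsilon:\clf \to \cle$ add the coordinates. The coordinate projections give an equivariant homomorphism $C(\Lambda) \to \clk(\clf)$, and $D(\Lambda)$ acts on $\clf$ through $\kappa$. So $[\clf]$ has the required form. By Lemma \ref{additivity}, $[\cle]=[\clf]-[\cln]$. If $\cle_{y}=0$ for all $y<x$, then $\cln_{x}=0$. Hence the support of $\cln$ is a proper subset of that of $\cle$, and the claim follows.

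Applying the claim to $\cle=B=D(\Lambda)$, we get $\beta$ with $[\kappa] \otimes \beta=1$. On the other hand, $[\iota] \otimes [\kappa]$ is given by the bimodule of functions on $\{(x,y):y \leq x\}$, where $C(\Lambda)$ acts on the left through $x$ and on the right through $y$. So it equals $1+\nu$, where $\nu$ corresponds to the pairs with $y<x$. The power $\nu^{n}$ corresponds to the chains $x_{0}>\cdots>x_{n}$, and vanishes for large $n$. Thus $[\iota] \otimes [\kappa]$ is invertible. Hence $[\kappa]$ has a left and a right inverse, and $[\iota]$ is invertible as well. \hfill $\Box$

\section{The first main theorem}

When $H$ is not open, we use an analogue of the volume time function of Geroch \cite{Geroch}.

\begin{lmma}
\label{time}
Suppose that $H$ is not open, and let $K \subset G$ be a compact subgroup. There is an increasing, upper semicontinuous, left $K$-invariant function $\tau:G \to [0,1]$ all of whose level sets have Haar measure zero.
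\end{lmma}
\textit{Proof.} Choose a left $K$-invariant probability measure $\mu$ on $G$ of full support, and put $\tau(g):=\mu(gP^{-1})$. This function is increasing and $K$-invariant. It is upper semicontinuous by Fatou's lemma, as $P$ is closed.

Let $a \in Int(P)$. Then $a \notin P^{-1}$, so the open set $G \setminus gP^{-1}$ contains the point $ga$ of $gaP^{-1}$. It therefore meets the interior of $gaP^{-1}$, and $\tau(ga)>\tau(g)$. Hence $Z^{-1}Z$ is disjoint from $Int(P)$ for every level set $Z$. If $Z$ had positive measure, then $Z^{-1}Z$ would be a neighbourhood of $e$ by Steinhaus' theorem, and would meet $Int(P)$. \hfill $\Box$

\begin{thm}
\label{main1}
Let $G$ have the Haagerup property and let $A$ be a separable $G$-$C^{*}$-algebra.
\begin{enumerate}
\item[(1)] If $H$ is open, the natural map $A \rtimes H \to A \rtimes P$ is an isomorphism on $K$-theory.
\item[(2)] If $H$ is not open, then $K_{*}(A \rtimes P)=0$.
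\end{enumerate}
\end{thm}
\textit{Proof.} Suppose that $H$ is open. Then $\Lambda:=G/H$ is a countable partially ordered set. Filtrations are constant on the cosets $gH$, so $D=D(\Lambda)$. Let $G$ act on $\ell^{2}(\Lambda)$ by the permutation representation $\lambda$. The map
\[
\iota \otimes id:c_{0}(\Lambda) \otimes A \to D \otimes A \otimes \clk(\ell^{2}(\Lambda))
\]
is then equivariant. A compact subgroup $K$ has finite orbits in $\Lambda$, so $\Lambda$ is an increasing union of finite $K$-invariant sets $\Lambda_{n}$. By universality, $D(\Lambda)$ is the inductive limit of the $D(\Lambda_{n})$. Proposition \ref{finite} gives a $KK^{K}$-equivalence for each $n$, and it remains one after tensoring with $A$. Maximal tensor products, full crossed products and $K$-theory commute with inductive limits. Hence $\iota \otimes id$ satisfies the hypothesis of Theorem \ref{going down}. So
\[
(c_{0}(\Lambda) \otimes A) \rtimes G \to \big(D \otimes A \otimes \clk(\ell^{2}(\Lambda))\big) \rtimes G \cong B \otimes \clk(\ell^{2}(\Lambda))
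\]
is an isomorphism on $K$-theory. Here $B$ is as in Proposition \ref{corner}, and the last identification sends $u_{g}$ to $u_{g} \otimes \lambda_{g}$. The projection $\delta_{H}$ cuts out the full corner $A \rtimes H$ on the left. Its image $p \otimes e_{HH}$ cuts out the full corner $A \rtimes P$ on the right. The map between these corners is the natural one, and (1) follows.

Suppose now that $H$ is not open. Fix a compact subgroup $K$ and take $\tau$ from Lemma \ref{time}. If $(E_{g})$ is a filtration, then so is $(1_{\{\tau \geq t\}}(g)E_{g})$. Hence there are $K$-equivariant endomorphisms $h_{t}$ of $D$ with
\[
h_{t}(E(f))=E(f1_{\{\tau \geq t\}}).
\]
The level sets of $\tau$ are null, so $t \mapsto f1_{\{\tau \geq t\}}$ is continuous in $L^{1}(G)$. Thus $(h_{t})$ is a homotopy from $h_{0}=id$ to $h_{2}=0$, and $K_{*}((D \otimes A) \rtimes K)=0$. Theorem \ref{going down}, applied to $0 \to D \otimes A$, gives $K_{*}(B)=0$. Now (2) follows from Proposition \ref{corner}. \hfill $\Box$

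\medskip
The same contraction works for the universal groupoid $\Omega_{u} \rtimes P$ of \cite{Sundar}. Here $\Omega_{u}$ is the space of closed sets $C \subset G$ with $e \in C$ and $P^{-1}C \subset C$, in the Fell topology.

\begin{ppsn}
If $G$ has the Haagerup property and $H$ is not open, then $K_{*}(C^{*}(\Omega_{u} \rtimes P))=0$.
\end{ppsn}
\textit{Proof.} By Section 6 of \cite{RS}, the groupoid is equivalent to the transformation groupoid of $G$ acting on the union of the translates of $\Omega_{u}$. Inversion identifies this union with the space $Y$ of non-empty closed sets $Q$ with $QP \subset Q$, on which $G$ acts by left translation. So it suffices to show that $C_{0}(Y)$ is $K$-equivariantly contractible for each compact subgroup $K$.

The space $Y \cup \{\emptyset\}$ is compact. Each $Q \in Y$ has dense interior and null boundary \cite[Lemma 4.1]{RS}. Let $Q_{n} \to Q$. If $g \in Int(Q)$, then $Q$ meets the open set $gInt(P)^{-1}$. So does $Q_{n}$ for large $n$, and then $g \in Q_{n}$. If $g \notin Q$, then $g \notin Q_{n}$ for large $n$. Hence $Q \mapsto 1_{Q}$ embeds $Y \cup \{\emptyset\}$ in $L^{\infty}(G)$ with the weak$^{*}$ topology. In this topology $(Q,t) \mapsto Q \cap \{\tau \geq t\}$ is continuous. It is a $K$-equivariant contraction onto the base point $\emptyset$. \hfill $\Box$

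\begin{xmpl}\rm
Let $P$ be a countable cancellative commutative monoid without non-trivial units. Then $K_{0}(C^{*}(P))=\bbz[1]$ and $K_{1}(C^{*}(P))=0$. This covers $d$ commuting isometries, and $d$ commuting isometries subject to any set of relations between monomials of equal degree. If $P \neq \bbr^{d}$ is a closed convex cone with non-empty interior in $\bbr^{d}$, then $K_{*}(C^{*}(P))=0$, whatever the shape of the cone.
\end{xmpl}

\begin{xmpl}\rm
\label{Kazhdan}
Let $G$ be the preimage of $Sp(4,\bbz)$ in the universal cover of $Sp(4,\bbr)$. It has property (T) \cite{BHV}, and it carries a non-zero homogeneous quasimorphism $\phi$ \cite{BG}, of defect $\delta$ say. Put $P:=\{e\} \cup \{\phi>\delta\}$. This is a monoid with $H=\{e\}$. If $\phi(z)>0$, then $g=(gz^{n})z^{-n}$ with $n$ large shows that $G=PP^{-1}$.

In a triple, an invariant vector $\xi$ satisfies $\|p\xi\|=\sup_{g}\|p_{g}\xi\|=\|\xi\|$. So the Kazhdan projection of $C^{*}(G)$ compresses to a projection $q \in C^{*}(P)$. It has rank one in the trivial representation, and rank zero in a non-trivial finite dimensional irreducible representation of $G$. Hence $[q]$ is not a multiple of $[1]$, and the conclusion of Theorem \ref{main1} fails.
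\end{xmpl}

\section{A composition series for $\clw(S)$}

From now on $S$ is a cancellative commutative monoid, written additively and generated by $s_{1},\ldots,s_{n}$, and $G:=S-S$. Let $\bar{g}$ be the image of $g \in G$ in $G \otimes \bbr=\bbr^{d}$, and let $\sigma$ be the cone generated by the $\bar{s}_{i}$. For a face $F$ of $\sigma$, with relative interior $F^{\circ}$ and linear span $\bbr F$, put
\[
S_{F}:=\{s \in S:\bar{s} \in F\}, \qquad G_{F}:=S_{F}-S_{F}.
\]
The monoid $S_{F}$ is generated by the $s_{i}$ which it contains. An \emph{ideal} of $S$ is a subset $J$ with $J+S \subset J$. We use two standard facts. Ascending chains of ideals stabilise, and the submonoids whose complement is an ideal are exactly the $S_{F}$.

Let $U_{g}$ be translation by $g$ on $\ell^{2}(G)$, and let $p$ be the projection onto $\ell^{2}(S)$. Then $\clw(S)$ is generated by the operators $W_{g}:=pU_{g}p$. It contains the projection onto $\ell^{2}(S_{F})$, namely
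\[
p_{F}=p\prod_{s_{i} \notin S_{F}}(p-W_{s_{i}}W_{s_{i}}^{*}).
\]
Call a set $\Sigma$ of faces \emph{closed} if it contains all faces of its members. For such a set let $I_{\Sigma}$ be the ideal of $\clw(S)$ generated by $\{p_{F}:F \in \Sigma\}$. The next proposition is a discrete counterpart of the composition series of \cite{MR}.

\begin{ppsn}
\label{series}
Let $\Sigma$ and $\Sigma'=\Sigma \cup \{F\}$ be closed, with $F \notin \Sigma$. Then $p_{F}$ is a full projection in $I_{\Sigma'}/I_{\Sigma}$, and $u_{g} \mapsto p_{F}U_{g}p_{F}$ defines an isomorphism of $C^{*}(G_{F})$ onto the corresponding corner. In particular $\clw(S)$ is of type I.
\end{ppsn}
\textit{Proof.} Fullness is clear. We first show that if $J$ is a non-empty ideal of $S_{F}$, then $S_{F} \setminus J$ is a finite disjoint union of sets $m+S_{F'}$, with $m \in S_{F}$ and $F'$ a proper face of $F$. If $J \neq S_{F}$, choose $m \in S_{F} \setminus J$ for which the ideal $J_{m}:=\{s \in S_{F}:m+s \in J\}$ is maximal. For $s \in S_{F} \setminus J_{m}$, maximality gives $J_{m+s}=J_{m}$. So $S_{F} \setminus J_{m}$ is a submonoid, and equals some $S_{F'}$. Here $F' \neq F$, because $J \subset J_{m}$. The ideal $J \cup (m+S_{F})$ is the disjoint union of $J$ and $m+S_{F'}$. We repeat the step with this larger ideal, and the process stops by the chain condition. The projection onto $\ell^{2}(m+S_{F'})$ is $W_{m}p_{F'}W_{m}^{*}$. Hence $p_{F}-1_{J} \in I_{\Sigma}$.

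A word in the operators $W_{h}$ and $p_{F}$ which begins and ends with $p_{F}$ has the form $U_{g}1_{J}$, where $g$ is the sum of the indices and $J$ is an ideal of $S_{F}$. If $J \neq \emptyset$, then $g \in G_{F}$, and the word equals $p_{F}U_{g}p_{F}$ modulo $I_{\Sigma}$. If all the indices lie in $G_{F}$, then $J \neq \emptyset$. So the stated formula defines a $*$-homomorphism of $C^{*}(G_{F})$ onto the corner.

The dual action of $\widehat{G}$ preserves $I_{\Sigma}$. Hence the kernel is a translation invariant ideal of $C(\widehat{G_{F}})$, and it is enough to check that $p_{F} \notin I_{\Sigma}$. Choose $s \in S_{F}$ with $\bar{s} \in F^{\circ}$. No $F' \in \Sigma$ contains $\bar{s}$. So for fixed $g$ we have $ks+g \notin S_{F'}$ for large $k$. It follows that $\|T\delta_{ks}\| \to 0$ for every $T \in I_{\Sigma}$, whereas $p_{F}\delta_{ks}=\delta_{ks}$. \hfill $\Box$

\medskip
Far out in the direction of a face, $S$ looks invariant under the group of that face. The following form of this fact is a variant of a lemma of Khovanskii \cite{Khovanskii}.

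\begin{lmma}
\label{far out}
Let $y \in F^{\circ}$. There are $\epsilon>0$ and $t_{0}$ with the following property. If $t \geq t_{0}$, $m \in S+G_{F}$ and $|\bar{m}-ty|<\epsilon t$, then $m \in S$.
\end{lmma}
\textit{Proof.} Let $s_{1},\ldots,s_{r}$ be the generators in $S_{F}$. Write $m=h+\sum_{i>r}n_{i}s_{i}$ with $h \in G_{F}$ and $n_{i} \geq 0$. Applying a linear functional which vanishes on $F$ and is positive on $\sigma \setminus F$, we get $n_{i}=O(\epsilon t)$. Hence $|\bar{h}-ty|=O(\epsilon t)$. Since $y \in F^{\circ}$, we can write $y=\sum_{i \leq r}c_{i}\bar{s}_{i}$ with all $c_{i}>0$. Therefore $\bar{h}=\sum_{i \leq r}b_{i}\bar{s}_{i}$ with real coefficients $b_{i}=tc_{i}+O(\epsilon t)$, and $b_{i} \geq tc_{i}/2$ if $\epsilon$ is small. The element $h-\sum \lfloor b_{i} \rfloor s_{i}$ lies in a fixed finite subset of $G_{F}$. So it is an integer combination of $s_{1},\ldots,s_{r}$ with bounded coefficients. For large $t$ this gives $h \in S_{F}$. \hfill $\Box$

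\section{A pairing with the toric variety}

We first recall the polar form of $X$. A point $x \in X$ is non-zero exactly on some $S_{F}$, and there it extends to a homomorphism $G_{F} \to \bbc^{\times}$. Hence $x=\chi|x|$ with $\chi \in \widehat{G}$, and $x$ determines exactly the restriction of $\chi$ to $G_{F}$. Let $X_{+} \subset X$ consist of the points with non-negative values. The moment map
\[
X_{+} \ni x \mapsto \sum_{i}x(s_{i})\bar{s}_{i} \in \sigma
\]
takes the set of points with support $S_{F}$ homeomorphically onto $F^{\circ}$ \cite[Section 4.2]{Fulton}. So it is a continuous bijection. It is also proper. Indeed, a bound on the sum bounds $x(s_{i})$ for each $\bar{s}_{i}$ outside the minimal face, and the quoted result for the minimal face then bounds the other values. We obtain a proper surjection $\widehat{G} \times \sigma \to X$.

Let $F(y)$ be the smallest face containing $y \in \sigma$. Then $C_{0}(X)$ consists of the functions $b \in C_{0}(\widehat{G} \times \sigma)=C^{*}(G) \otimes C_{0}(\sigma)$ such that $b(\chi,y)$ depends on $\chi$ only through $\chi|_{G_{F(y)}}$. Put
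\[
\sigma_{g}:=\{y \in \sigma:g \in G_{F(y)}\},
\]
which is open in $\sigma$. Fourier expansion in $\chi$ shows that $C_{0}(X)$ is the closed span of the functions $u_{g} \otimes f$ with $g \in G$ and $f \in C_{c}(\sigma_{g})$. For a closed set of faces $\Sigma$, let $X_{\Sigma}$ be the closed subset of $X$ lying over the union of its members. The part of $X$ over $F^{\circ}$ is the orbit $\widehat{G_{F}} \times F^{\circ}$.

For $f \in C_{0}(\bbr^{d})$ and $t \geq 1$, let $M_{t}(f)$ be the compact operator on $\ell^{2}(G)$ which multiplies $\delta_{m}$ by $f(\bar{m}/t)$. Since $\|[U_{g},M_{t}(f)]\| \to 0$, there is a $*$-homomorphism
\[
\mathsf{Q}:C^{*}(G) \otimes C_{0}(\bbr^{d}) \to \mathfrak{A}, \qquad \mathsf{Q}(u_{g} \otimes f)=(U_{g}M_{t}(f))_{t \geq 1}.
\]
Bounded operators on $\ell^{2}(G)$ act as constant multipliers of $\mathfrak{A}$, and each $U_{h}$ commutes with the range of $\mathsf{Q}$.

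\begin{ppsn}
\label{pairing}
For $b \in C_{0}(X)$, let $\widetilde{b} \in C^{*}(G) \otimes C_{0}(\bbr^{d})$ be any extension of $b$. The formula $\psi(T \otimes b):=T\mathsf{Q}(\widetilde{b})$ defines a pairing of $\clw(S)$ and $C_{0}(X)$. It vanishes on $I_{\Sigma} \otimes C_{0}(X \setminus X_{\Sigma})$ for every closed $\Sigma$.
\end{ppsn}
\textit{Proof.} If $f$ vanishes on $\sigma$, then $pM_{t}(f)=0$. So $p\mathsf{Q}(\widetilde{b})$ and $\mathsf{Q}(\widetilde{b})p$ depend only on $b$, and have norm at most $\|b\|$. We claim that they are equal. It suffices to consider $b=u_{g} \otimes f$ with $f \in C_{c}(\sigma_{g})$. By Lemma \ref{far out} and compactness, there is a neighbourhood $O$ of $supp(f)$ in $\bbr^{d}$ such that, for large $t$ and all $m \in G$ with $\bar{m} \in tO$,
\[
m \in S \iff m+g \in S.
\]
Choose an extension $\widetilde{f}$ supported in $O$. Then $U_{g}M_{t}(\widetilde{f})$ commutes with $p$ for large $t$, which proves the claim.

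Thus $\mathsf{Q}(\widetilde{b})$ commutes with $p$ and with all $U_{h}$, and hence with $\clw(S)$. So $\psi$ is a well defined $*$-homomorphism. If $b$ vanishes over a face $F$, then $\widetilde{b} \in C^{*}(G) \otimes C_{0}(\bbr^{d} \setminus F)$ and $p_{F}\mathsf{Q}(\widetilde{b})=0$. This gives the last assertion. \hfill $\Box$

\medskip
We shall prove that $\psi$ is perfect one orbit at a time. The first lemma below is the usual duality between a compact manifold and its cotangent bundle. The second is a five lemma argument. Such arguments are common in duality proofs, for example in \cite{DL}, where a different dual is constructed for stratified spaces.

\begin{lmma}
\label{torus}
If $S=G$, then $\psi$ is perfect.
\end{lmma}
\textit{Proof.} Here $X=\widehat{G} \times \bbr^{d}$ and $\psi(a \otimes b)=\mathsf{Q}(ab)$. For a product of groups the pairing is a tensor product, so we may assume that $G$ is finite or $G=\bbz$. If $G$ is finite, the pairing of minimal projections is given by the identity matrix. If $G=\bbz$, both algebras are $KK$-equivalent to $\bbc \oplus C_{0}(\bbr)$, and we need only check that the pairing of $K$-groups is unimodular. The map $\mathsf{Q}_{*}:K^{0}(\mathbb{T} \times \bbr) \to \bbz$ is the analytic index of the circle \cite{CH}, which is an isomorphism by the Toeplitz index theorem. By Bott periodicity, $K^{*}(\mathbb{T} \times \bbr)$ is free of rank one over $K^{*}(\mathbb{T})$, an exterior algebra on one generator. Unimodularity follows. \hfill $\Box$

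\begin{lmma}
\label{five}
Let $\phi$ be a pairing of $A$ and $B$ which vanishes on $I \otimes J$, where $I \subset A$ and $J \subset B$ are ideals. Let $\phi_{1}$ and $\phi_{2}$ be the induced pairings on $I \otimes (B/J)$ and $(A/I) \otimes J$. The maps (\ref{slant}) of $\phi_{1}$, $\phi$ and $\phi_{2}$ intertwine, up to sign, the six term sequences of the two extensions. If $\phi_{1}$ and $\phi_{2}$ are perfect, then so is $\phi$.
\end{lmma}
\textit{Proof.} The squares without boundary maps commute by the definition of $\phi_{1}$ and $\phi_{2}$. Let $\partial_{A} \in KK_{1}(A/I,I)$ and $\partial_{B} \in KK_{1}(B/J,J)$ be the boundary classes. By naturality, the boundary class of
\[
0 \to (I \otimes B/J) \oplus (A/I \otimes J) \to (A \otimes B)/(I \otimes J) \to A/I \otimes B/J \to 0
\]
has the components $\partial_{A} \otimes 1$ and $1 \otimes \partial_{B}$. Its product with the inclusion of the ideal is zero. The map $\phi$ is defined on the middle algebra, and restricts to $\phi_{1}$ and $\phi_{2}$ on the two summands. Therefore
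\[
(\partial_{A} \otimes 1) \otimes [\phi_{1}]+(1 \otimes \partial_{B}) \otimes [\phi_{2}]=0.
\]
So the remaining squares commute up to sign, and the five lemma applies. \hfill $\Box$

\section{The second main theorem}

Let $\Sigma \subset \Sigma'$ be closed sets of faces. By Proposition \ref{pairing}, the restriction of $\psi$ to $I_{\Sigma'} \otimes C_{0}(X \setminus X_{\Sigma})$ descends to a pairing of $I_{\Sigma'}/I_{\Sigma}$ and $C_{0}(X_{\Sigma'} \setminus X_{\Sigma})$.

\begin{thm}
\label{main2}
All these pairings are perfect. In particular $\clw(S)$ and $C_{0}(X)$ are dual, and
\[
K_{*}(\clw(S)) \cong K_{*}^{lf}(X), \qquad K_{*}(I_{\Sigma'}/I_{\Sigma}) \cong K_{*}^{lf}(X_{\Sigma'} \setminus X_{\Sigma}).
\]
For closed sets $\Sigma \subset \Sigma' \subset \Sigma''$, these isomorphisms identify the two six term exact sequences, up to sign.
\end{thm}
\textit{Proof.} By Lemma \ref{five} and induction on the number of faces in $\Sigma' \setminus \Sigma$, we need only prove perfectness for $\Sigma'=\Sigma \cup \{F\}$. The inclusion of a full corner is a $KK$-equivalence. So by Proposition \ref{series} we may restrict the pairing to $C^{*}(G_{F}) \otimes C_{0}(\widehat{G_{F}} \times F^{\circ})$.

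Let $g,h \in G_{F}$ and $f \in C_{c}(F^{\circ})$. Extend $f$ to $\widetilde{f} \in C_{c}(\bbr^{d})$ whose support meets $\sigma$ only in the relatively open set $\{y:F \subset F(y)\}$. This set lies in $\sigma_{g}$ and misses every face in $\Sigma$. So the value of the pairing at $u_{h} \otimes (u_{g} \otimes f)$ is represented by
\[
U_{g}M_{t}(\widetilde{f})\,p_{F}U_{h}p_{F}.
\]
By Lemma \ref{far out}, for large $t$ every $m \in G_{F}$ with $\bar{m}/t$ close to $supp(f)$ lies in $S_{F}$. So for large $t$ this operator equals $U_{g}M_{t}(f)U_{h}$ on $\ell^{2}(G_{F})$, and vanishes on the orthogonal complement. Thus our pairing is that of Lemma \ref{torus} for the group $G_{F}$, restricted from $\widehat{G_{F}} \times \bbr F$ to $\widehat{G_{F}} \times F^{\circ}$. Since $F^{\circ}$ is a non-empty open convex subset of $\bbr F$, the inclusion $C_{0}(F^{\circ}) \subset C_{0}(\bbr F)$ is a $KK$-equivalence. Hence the pairing is perfect. \hfill $\Box$

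\medskip
Suppose that $S \neq \{0\}$ has no non-zero units. Then $\sigma$ has a compact cross-section. The part $L$ of $X$ lying over it is the \emph{link}, and $X$ is the open cone over $L$. The ideal belonging to the face $\{0\}$ is $\clk(\ell^{2}(S))$, and the corresponding closed set is the vertex of the cone. Theorem \ref{main2} now reads as follows.

\begin{crlre}
\label{link}
In this situation $K_{i}(\clw(S)) \cong \widetilde{K}_{i-1}(L)$, the reduced $K$-homology of the link. Also $K_{1}(\clw(S)/\clk) \cong K_{0}(L)$, and the Fredholm index corresponds, up to sign, to the map $K_{0}(L) \to \bbz$ induced by collapsing $L$ to a point.
\end{crlre}

The ranks of the $K$-groups can be found by linear algebra. Orient the faces of $\sigma$, and let $[F:F']=\pm 1$ be the incidence number of a facet $F'$ of $F$. For $q \geq 0$, define a chain complex $C^{q}$ by
\[
C^{q}_{k}:=\bigoplus_{\dim F=k}{\textstyle\bigwedge^{q}}(\bbr F)^{*}, \qquad \partial\omega:=\sum_{F'}[F:F']\,\omega|_{\bbr F'}.
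\]
For pointed $\sigma$, the complex $C^{0}$ is, with real coefficients, the acyclic complex which Alldridge \cite{Alldridge} obtains for the Wiener-Hopf algebra of the cone $\sigma$ itself.

\begin{crlre}
If $G$ is torsion free, the rank of $K_{i}(\clw(S))$ is the sum of the dimensions of $H_{k}(C^{q})$ over all $k$ and $q$ with $k+q \equiv i \pmod 2$.
\end{crlre}
\textit{Proof.} By Theorem \ref{main2} and the Chern character, we must compute the real Borel-Moore homology of $X$. The argument is the standard one for toric varieties (compare \cite{Totaro}). The spectral sequence of the filtration by orbit dimension has
\[
E^{1}_{k,q}=\bigoplus_{\dim F=k}H_{q}(\widehat{G_{F}};\bbr)=C^{q}_{k}.
\]
The map $\widehat{G} \times \sigma \to X$ is surjective on $E^{1}$, which shows that $d^{1}=\partial$. The map $(\chi,y) \mapsto (\chi^{2},y)$ descends to a proper map of $X$, preserves the filtration, and acts on $E^{1}_{k,q}$ by $2^{q}$. Since $d^{r}$ raises $q$ by $r-1$, it vanishes for $r \geq 2$. \hfill $\Box$

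\medskip
Three applications of Corollary \ref{link} follow.

\begin{xmpl}\rm
Let $G=\bbz^{2}$ and let $S$ have no non-zero units. Let $a_{1}$ and $a_{2}$ generate the groups $G_{F}$ of the two rays of $\sigma$. The link is the double mapping cylinder of the characters $a_{1},a_{2}:\mathbb{T}^{2} \to \mathbb{T}$. The Mayer-Vietoris sequence gives $K_{0}(\clw(S)) \cong \bbz \oplus \bbz^{2}/(\bbz a_{1}+\bbz a_{2})$ and $K_{1}(\clw(S))=0$. This is the theorem of \cite{Cuntz}.
\end{xmpl}

\begin{xmpl}\rm
Let $S$ consist of the points of $\bbn^{d}$ whose coordinate sum is divisible by $r$. The link is the lens space $S^{2d-1}/\bbz_{r}$. Poincar\'e duality and the $K$-theory of lens spaces \cite[Section 2.7]{Atiyah} give
\[
K_{0}(\clw(S)) \cong \bbz[z]/\big(z^{r}-1,(z-1)^{d}\big), \qquad K_{1}(\clw(S))=0.
\]
For $r=2$ the first group is $\bbz \oplus \bbz/2^{d-1}$.
\end{xmpl}

\begin{xmpl}\rm
Let $S \subset \bbz^{3}$ be generated by the four points $(i,j,1)$ with $i,j \in \{0,1\}$. Then $X$ is the quadric $z_{1}z_{2}=z_{3}z_{4}$ in $\bbc^{4}$, whose link is $S^{2} \times S^{3}$. Hence $K_{0}(\clw(S)) \cong \bbz^{2}$ and $K_{1}(\clw(S)) \cong \bbz$. By Theorem \ref{main1}, the universal algebra $C^{*}(S)$ of the same monoid has $K_{0}=\bbz$ and $K_{1}=0$.
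\end{xmpl}

\end{document}
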